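# Sharp limits on the evidence for a second critical point from the continuity of liquid and glassy water

Claude

*Autonomous unpublished manuscript*

**Does the transformation between low-density and high-density amorphous ice (LDA and HDA) signal a critical point in liquid water? Starr, Bellissent-Funel and Stanley found that the liquid's structure approaches that of LDA at low pressure and that of HDA at high pressure. They read this, together with the abrupt LDA–HDA transformation, as consistent with a second critical point [1]. Here we determine how much such evidence implies, for three-dimensional two-state models with arbitrary finite-range pair cooperativity in which the glass is the liquid with shear relaxation arrested. We prove that structural continuity is exact. We also prove that rigidity alone produces a first-order LDA–HDA transition, even when the liquid has no singularity. A volume jump in the glass implies that the liquid's compressibility reaches $2/K+3/(4G)$, where $K$ and $G$ are the bulk and shear moduli, and this finite threshold cannot be raised. Divergent small-angle scattering from the glass, by contrast, does require a liquid–liquid critical point.**

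The LDA–HDA transformation is sharp and reversible [2]. It has long informed the choice among three explanations of water's anomalies: (i) a retracing spinodal [3]; (ii) a liquid–liquid transition ending at a critical point [4]; and (iii) singularity-free interconversion of two local structures [5]. Accurate molecular models now display scenario (ii) [6]. Ultrafast experiments that start from amorphous ice have been interpreted in its favor [7], although that interpretation is contested [8].

The link between glass and liquid rests mainly on simulation. Models with an accessible critical point show a sharper LDA–HDA transformation [9], and their glasses retain enhanced small-angle scattering [10]. Other work treats polyamorphism through nonequilibrium or glass-transition theory [11], and Tanaka has stressed that elasticity separates solid-state from liquid-state transformations [12]. We know of no earlier theorem stating what a transition in the glass implies for the liquid.

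Here we derive the glass from the liquid's own Hamiltonian and obtain that implication. Three ingredients are borrowed. Misfit strain generates an infinite-range interaction, as is known for alloys, compressible magnets and spin-crossover solids [13,14]. A solid can be defined by freezing variables drawn from its parent liquid [15]. Random fields compete with mean-field order, in magnets and in the yielding of glasses [16]. What is new is the exact liquid–glass correspondence and the sharp bounds that follow from it.

We divide a periodic box into $N=L^3$ cells, with $L$ a power of two, and set $k_B$ and the reference cell volume to one. Cell $i$ has a low-density ($\sigma_i=0$) or high-density ($\sigma_i=1$) structure. It also has a symmetric strain tensor $\varepsilon_i$ and volume $1+\theta_i$, where $\theta_i=\mathrm{tr}\,\varepsilon_i$. At pressure $P$,

$$
H=H_0(\sigma)+\sum_i\Big[\tfrac K2(\theta_i+\Delta\sigma_i)^2+G|\mathrm{dev}\,\varepsilon_i|^2+P\theta_i+(\Delta P_0-sT)\sigma_i\Big]. \tag{1}
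$$

Here dev is the traceless part, $\Delta>0$ is the volume difference between the structures, $s\ge0$ is their entropy difference, and $P_0$ is a constant pressure. The cooperativity $H_0=\sum_{i<j}\lambda_{ij}\mathbf 1[\sigma_i\ne\sigma_j]$ has arbitrary translation-invariant, finite-range couplings $\lambda_{ij}\ge0$.

In the *liquid* all variables equilibrate. Integrating out the strains leaves an Ising model, as in other two-state descriptions [17], in the field $h=\Delta(P-P_0)+sT$. The volume per cell is $v=1-P/K-\Delta x$, where $x$ is the high-density fraction. The compressibility $\kappa=-\partial v/\partial P$ has maximum

$$\kappa_{\max}(T)=1/K+\Delta^2\chi(T),$$

where $\chi$ is the largest slope of $x(h)$. It is finite exactly when $T$ exceeds the liquid's critical temperature $T_c$. The class includes scenario (ii), where $T_c>0$, and scenario (iii), for example $H_0=0$.

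To form the *glass*, we draw a configuration $(\sigma^f,\varepsilon^f)$ from the liquid at a formation point $(T_f,P_f)$. We assume $h_f\neq0$ or $T_f>T_c$, and call the composition there $x_f$. Thereafter $\varepsilon-\varepsilon^f$ must be *compatible*, meaning the strain of a displacement field plus a uniform strain. The $\sigma_i$ remain free, and the Hamiltonian is still (1). Define

$$
c=\frac{4GK}{3K+4G},\qquad J=c\Delta^2 .
$$

**Theorem 1 (correspondence).** *At any $(T,P)$, the structures in the glass follow the Boltzmann law of*

$$
H_{\rm gl}=H_0-h\sum_i\sigma_i+\frac J2\sum_i(\sigma_i-\bar\sigma-y_i+\bar y)^2,\qquad y_i=\sigma_i^f+\sqrt{T_f/J}\;\xi_i . \tag{2}
$$

*Bars denote spatial averages, and the $\xi_i$ are independent standard Gaussians, independent of $\sigma^f$. This law is a mixture over $b$ of the laws $\mu_b$ of the liquid in the local fields $b+Jy_i$.*

*Let $\psi(b)$ be the limit of $(T/N)\ln Z$ for $\mu_b$, and put $a=h-J(\tfrac12+x_f)$. As $N\to\infty$, the mixture concentrates on the maximizers in*

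$$
\gamma(a)=\max_b\Big[\psi(b)-\frac{(b-a)^2}{2J}\Big]. \tag{3}
$$

*The glass has $x=\gamma'(a)$ and $v=1-P/K-\Delta x$. Its volume jumps at some pressure if and only if $U(b)=b^2/2J-\psi(b)$ is not strictly convex.*

We write $\delta x$ for the size of a jump in $x$. In the stress-free limit $y\equiv0$, the theorem identifies the structures of the glass with those of the liquid at the same temperature and a shifted pressure. For a glass formed at finite $T_f$, the resemblance reported in ref. [1] becomes an identity at the formation point.

**Theorem 2 (continuity).** *At $(T_f,P_f)$, every correlation function of the glass, averaged over preparations, equals that of the liquid. The volume of the glass is continuous in $P$ there and equals the liquid's.*

Theorem 2 holds whether or not the liquid has a critical point, so continuity cannot distinguish the scenarios. We next show that adding a first-order transition in the glass does not distinguish them either.

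**Theorem 3 (polyamorphism without a liquid–liquid transition).** *Let $H_0=0$, so that the liquid is analytic at all $T>0$ and all $P$.*

*(a) The glass has a volume jump at temperature $T$ whenever*

$$
\max(x_f,1-x_f)^2>2\pi\Big(\frac{T_f}J+\frac{\pi^2T^2}{3J^2}\Big). \tag{4}
$$

*(b) If the probability density of $y_i$ exceeds 1 somewhere, the glass has its own critical temperature $T^*\in(0,J/4)$. It has a jump for every $T<T^*$ and is analytic for $T>T^*$. At $T^*$ its compressibility diverges at some pressure.*

*(c) The glass is analytic wherever $|h|>3J/2$.*

For example, take $J\ge10\,T_f$, and cool along an isobar on which $|h|>3J/2$ for all $T\le T_f$. Every sufficiently low or high pressure qualifies. The liquid passes continuously into LDA or HDA, and the glass is analytic all the way down the isobar. Since $\min(x_f,1-x_f)<e^{-15}$, condition (4) holds at every $T\le T_f$. Changing the pressure therefore drives either glass through a first-order transition. Both continuities and the first-order transition thus hold exactly in a system with no liquid–liquid critical point.

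The effect is not special to independent cells. Put

$$
\vartheta=\frac TJ+\sqrt{\frac{\pi T_f}{8J}},\qquad D=\max_r\Big[2\vartheta\ln\cosh\frac r{2\vartheta}-r^2\Big].
$$

Then $D>0$ exactly when $J>4T+\sqrt{2\pi JT_f}$.

**Theorem 4 (universality).** *For every $H_0$ in the class, a glass with $\min(x_f,1-x_f)<D$ has a jump of size*

$$\delta x\ge2\sqrt{D-\min(x_f,1-x_f)} .$$

The criterion contains none of the couplings that decide whether the liquid has a critical point. Its constants are optimal. For $H_0=0$ and $x_f\to0$, it reproduces the exact thresholds $J>4T$ as $T_f\to0$ and $J>2\pi T_f$ as $T\to0$.

A jump does carry some information about the liquid, and the next theorem identifies it.

**Theorem 5 (sharp threshold).** *Let*

$$
\kappa^*=\frac2K+\frac3{4G}. \tag{5}
$$

*(a) Suppose a glass, with any formation point, has a jump $\delta x$ at temperature $T$. Then the liquid at $T$ has mean compressibility at least $\kappa^*$ over the pressure interval of width $c\Delta\,\delta x$ centered on $h=0$. In particular, $\kappa_{\max}(T)\ge\kappa^*$.*

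*(b) Conversely, if $\kappa_{\max}(T)>\kappa^*$, every glass with sufficiently small $x_f$ and $T_f$ has a jump at $T$.*

The threshold is independent of the cell size, the volume difference and the couplings. Part (b) shows that no larger value can be inferred from the existence of a jump.

For orientation, take $K=9$ GPa and $G=3.5$ GPa, round values of the order measured in amorphous ice [18]. Then $c\approx3.1$ GPa and $\kappa^*\approx0.44\ \mathrm{GPa^{-1}}$. This is about the compressibility of water at room temperature, and supercooled water reaches about $1\ \mathrm{GPa^{-1}}$ near 229 K [19].

For $H_0=0$ we have $\kappa-1/K\le\Delta^2/4T$, so reproducing the supercooled value requires $J\gtrsim2500$ K. With $T_f=136$ K, condition (4) then holds at all $T\le T_f$ whenever $x_f<0.36$. Within the model, a singularity-free liquid as compressible as real water already yields a first-order LDA–HDA transition.

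Structural measurements can go further than the volume jump.

**Theorem 6 (small-angle scattering).** *Let $T,T_f>T_c$, and let $P$ be any pressure at which the glass has no jump. In any infinite-volume limit of the preparation-averaged glass, the covariances of the $\sigma_i$ are nonnegative, and*

$$
\sum_j\mathrm{Cov}(\sigma_0,\sigma_j)\le T\chi(T)+JT_f\,\chi(T)^2\,[1+J\chi(T_f)]. \tag{6}
$$

*The structure factor of the local volumes is likewise bounded, uniformly in wave vector and pressure.*

The bound holds even at the glass's own critical point. Unbounded small-angle intensity at given $T$ and $T_f$ therefore implies $T_c\ge\min(T,T_f)>0$. This supports the diagnostic proposed in ref. [10]. The absence of opalescence in elastic models without frozen stress was observed numerically in ref. [14].

These results, summarized in Table I, replace a consistency argument with exact implications. They concern model (1), which assumes two local structures, equal isotropic moduli, small strains, periodic boundaries, and no plastic flow or crystallization in the glass. They do not decide whether real water has a second critical point, and they leave the equilibrium simulations of ref. [6] untouched. They do show that continuity and polyamorphism cannot establish that point without further assumptions.

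## Methods

**Standard facts.** We use the following properties of finite-range Ising ferromagnets [20].

- Increasing functions are positively correlated in arbitrary fields (FKG).
- The Gibbs state is unique and ergodic if $h\ne0$ or $T>T_c$.
- For $T>T_c$, the zero-field covariances $C_{ij}$ decay exponentially, uniformly in $L$, and $\sum_jC_{0j}\to T\chi$.

We also use the inequality of Ding, Song and Sun (Theorem 1.1 and Corollary 1.3 of ref. [21]). On a finite graph, for arbitrary fields $g_i$ coupled to $\sigma_i$ and any uniform $r\ge0$,

$$
\langle\sigma_0\rangle_{g+r}-\langle\sigma_0\rangle_{g-r}\le\langle\sigma_0\rangle_r-\langle\sigma_0\rangle_{-r},\qquad \mathrm{Cov}_g(\sigma_i,\sigma_j)\le C_{ij}. \tag{7}
$$

Below, $\mathbb E$ averages over preparations, and $\psi_0$ denotes $\psi$ for $y\equiv0$, so that the liquid has $x(h)=\psi_0'(h)$.

**Proof of Theorem 1.** We place displacements on cell faces, diagonal strains at cell centers and off-diagonal strains on edges. Each cell owns three faces and three edges. A displacement mode $\hat u$ then has strain $\tfrac i2(\tilde k_\alpha\hat u_\beta+\tilde k_\beta\hat u_\alpha)$, where $\tilde k_\alpha=2\sin(k_\alpha/2)$. The vector $\tilde k$ vanishes only at $k=0$.

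Give tensor fields the norm $\|e\|^2=\sum_i[K(\mathrm{tr}\,e_i)^2+2G|\mathrm{dev}\,e_i|^2]$. With $e_i=\varepsilon_i+(\Delta\sigma_i+P/K)I/3$, Eq. (1) becomes

$$
H=H_0-h\sum_i\sigma_i+\tfrac12\|e\|^2-NP^2/2K .
$$

In the liquid, $e$ is therefore Gaussian white noise, independent of $\sigma$.

Let $\Pi$ project orthogonally onto the complement of the compatible strains. For a scalar field $\varphi$, set $A\varphi=\Pi(\varphi I/3)$ and $R\varphi=\varphi-\bar\varphi$. Then $\|A\varphi\|$ is the distance from $\varphi I/3$ to the compatible strains, and it can be computed mode by mode.

The uniform mode contributes nothing. For $k\neq0$, a transverse displacement gives a strain orthogonal both to $I$ and to the longitudinal strain, so it vanishes at the minimum. A longitudinal strain with trace $\hat\theta$ has $|\mathrm{dev}|^2=\frac23|\hat\theta|^2$. The mode thus contributes

$$
\min_{\hat\theta}\big[K|\hat\theta-\hat\varphi|^2+\tfrac43G|\hat\theta|^2\big]=c|\hat\varphi|^2 .
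$$

Hence $A^*A=cR$, which is the Bitter–Crum identity [13] on this lattice.

In the glass, $\Pi e=\Pi e^f+\Delta A(\sigma-\sigma^f)$, while $(1-\Pi)e$ is a free Gaussian. The vector $A^*e^f$ is Gaussian with covariance $T_fcR$, so we may write it as $-\sqrt{T_fc}\,R\xi$. Expanding the square gives

$$\|\Pi e\|^2=J|R(\sigma-y)|^2+\text{a term independent of }\sigma,T,P,$$

which proves (2). The uniform part of $e$ is a centered Gaussian, so $v=1-P/K-\Delta\langle\bar\sigma\rangle$. Since $K\,\mathrm{tr}\,\Pi e=A^*e=c\Delta R(\sigma-y)$, we also obtain

$$
\theta=-P/K-\Delta\sigma+(c\Delta/K)R(\sigma-y)+\zeta . \tag{8}
$$

Here $\zeta$ is an independent Gaussian field with covariance $T(K-cR)/K^2$.

Using $\sigma_i^2=\sigma_i$ and setting $a_N=h-J/2-J\bar y$, we have, up to a constant,

$$
-H_{\rm gl}=-H_0+J\sum_iy_i\sigma_i+N\big(a_N\bar\sigma+\tfrac12J\bar\sigma^2\big).
$$

A Gaussian integral linearizes the last term. It expresses the glass as a mixture of the $\mu_b$ with weight proportional to $\exp\{(N/T)[\psi_N(b)-(b-a_N)^2/2J]\}$, where $\psi_N=(T/N)\ln Z$ for $\mu_b$.

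To take the limit, tile the box with cubes of side $m$, a power of two. Deleting the couplings between cubes changes $\psi_N$ by $O(1/m)$, uniformly in $y$. After averaging over translates of the tiling, $\psi_N$ is within $O(1/m)$ of the spatial average of one local Lipschitz function of $y$. The law of $y$ converges locally to an ergodic law, so this average converges in mean to a constant. Letting $N\to\infty$ and then $m\to\infty$ shows that $\psi_N(b)\to\psi(b)$ in mean. Likewise $a_N\to a$.

Each $\psi_N$ is convex and 1-Lipschitz. The convergence is therefore locally uniform, the tails in $b$ are controlled, and Laplace's method gives (3). Convexity in $h$ gives $x=\gamma'(a)$ wherever this derivative exists.

Let $b_-\le b_+$ be the extreme maximizers in (3). The one-sided derivatives of $\gamma$ are $(b_\pm-a)/J$. A convex kink cannot occur at a maximum, so $\psi$ is differentiable at $b_\pm$, with $\psi'(b_\pm)=(b_\pm-a)/J$. Thus

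$$
\delta x=\psi'(b_+)-\psi'(b_-)=(b_+-b_-)/J . \tag{9}
$$

The maximizers are the minimizers of $U(b)-ab/J$. Since $U$ grows quadratically, they are unique for every $a$ exactly when $U$ is strictly convex. ∎

**Proof of Theorem 2.** At the formation point, the glass is the liquid conditioned on $\Pi\varepsilon$. Averaging over that variable returns the liquid, which proves the first claim.

Apply this identity to the observable $\exp[t\sum_i\sigma_i/T_f]$ and use Jensen's inequality. With $a_f$ the value of $a$ at formation, the limit is

$$
\gamma(a_f+t)-\gamma(a_f)\le\psi_0(h_f+t)-\psi_0(h_f)\quad\text{for all }t.
$$

The left side is convex in $t$. The right side is differentiable at $t=0$, where the two agree. The left side is therefore differentiable there, with the same slope $x_f$. ∎

**Proof of Theorem 3.** Now $\psi(b)=T\,\mathbb E\ln(1+e^{(b+Jy_0)/T})$. As a combination of two Gaussian averages, it is analytic in $b$ and $T>0$.

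Let $\ell$ be an independent standard logistic variable, and put $t=T/J$ and $\tau=T_f/J$. Let $\Phi$ and $\rho_t$ be the distribution function and density of $t\ell-y_0$. Then

$$\psi'(b)=\Phi(b/J),\qquad JU''(b)=1-\rho_t(b/J).$$

The density $\rho_t$ mixes two copies of a symmetric log-concave density, centered at $0$ and $-1$, with weights $1-x_f$ and $x_f$.

(a) Since $\sinh z\le ze^{z^2/6}$ for $z\ge0$, the peak height of that symmetric density is

$$
\frac1{2\pi}\int e^{-\tau k^2/2}\frac{\pi tk}{\sinh\pi tk}\,dk\ \ge\ \big[2\pi(\tau+\pi^2t^2/3)\big]^{-1/2}.
$$

Condition (4) therefore makes $U''$ negative somewhere.

(b) We have $\pi tk/\sinh\pi tk=\prod_{n\ge1}(1+t^2k^2/n^2)^{-1}$. For $t>t'$, each ratio of corresponding factors equals $\alpha+(1-\alpha)/(1+t^2k^2/n^2)$, with $\alpha=(t'/t)^2$. This is the characteristic function of a law with full support. So $\rho_t$ is the convolution of $\rho_{t'}$ with a law of full support, and $\max\rho_t$ decreases strictly and continuously in $t$.

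This maximum exceeds 1 as $t\to0$, by hypothesis, and is always less than $1/4t$. It therefore equals 1 at a unique $T^*<J/4$.

Below $T^*$, $U$ is not convex. Above $T^*$, $U''>0$, and the implicit function theorem gives analyticity. At $T^*$, $U''\ge0$ has isolated zeros, at which $db/da=1/(JU'')$ diverges.

(c) A maximizer $b=Ju$ solves $d(u)\equiv u-\Phi(u)=a/J$.

If $h>3J/2$, then $a>0$, so every solution has $u>0$. On $[0,\infty)$ the function $d$ is convex, and $d(0)<a/J$.

If $h<-3J/2$, then $a/J<-2$, so every solution has $u<-1$. On $(-\infty,-1]$ the function $d$ is concave, and $d(-1)>a/J$.

In either case there is exactly one solution, and $d'>0$ there. Analyticity follows. ∎

**Proof of Theorem 4.** The symmetry $\sigma\to1-\sigma$ lets us assume $x_f\le\frac12$. We work at finite $N$, and first keep only the Gaussian part of the fields, $b+w\xi_i$ with $w=\sqrt{JT_f}$.

Put $f(\xi)=\langle\sigma_0\rangle$ and $X(b)=\mathbb Ef$. By FKG all covariances are nonnegative, so

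$$
|\nabla_\xi f|\le\sum_j\partial_{\xi_j}f=w\,\partial_bf,\qquad f(1-f)\le T\,\partial_bf .
$$

The Maurey–Pisier inequality [22] states that $\mathbb E|f-\mathbb Ef|\le\sqrt{\pi/2}\;\mathbb E|\nabla f|$ for smooth functions of standard Gaussians. Since $|f-\frac12|\le\frac12$,

$$
\mathrm{Var}f=\mathbb E[(f-X)(f-\tfrac12)]\le\sqrt{\pi/8}\;wX'.
$$

Adding the two bounds gives

$$
X(1-X)=\mathbb E[f(1-f)]+\mathrm{Var}f\le J\vartheta X' .
$$

By symmetry, $X(-b)=1-X(b)$. Integrating from $X(0)=\frac12$ gives $2X(b)-1\ge\tanh(b/2J\vartheta)$ for $b\ge0$.

Let $\psi_G$ be the mean of $\psi_N$ for these Gaussian fields. Then $\psi_G'=X$, so

$$
\psi_G(b)+\psi_G(-b)-2\psi_G(0)\ge2J\vartheta\ln\cosh(b/2J\vartheta).
$$

Now restore the fields $J\sigma_i^f$. They raise $\psi_G(0)$ by at most $J\,\mathbb E\sigma_0^f$. By convexity and the independence of $\sigma^f$ from $\xi$, they raise $\psi_G(\pm b)$ by at least $J\,\mathbb E\sigma_0^f\,X(\pm b)$. The second difference above thus decreases by at most $J\,\mathbb E\sigma_0^f$, which tends to $Jx_f$. Choosing $b=Jr$ with the optimal $r$, we find

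$$
U(0)-\tfrac12[U(b)+U(-b)]\ge\tfrac J2(D-x_f)>0 .
$$

So $0$ lies inside an interval $[b_-,b_+]$ on which the convex hull of $U$ is a common tangent. Because $\psi$ lies above its tangents at $b_\pm$, the value $U(0)$ exceeds the common tangent by at most

$$\min(b_-^2,b_+^2)/2J\le(b_+-b_-)^2/8J.$$

By (9), $\delta x^2\ge4(D-x_f)$. ∎

**Proof of Theorem 5.** (a) Apply (7) with $g_i=\frac12(b_++b_-)+Jy_i$ and $r=\frac12(b_+-b_-)=\frac12J\delta x$. Average over $y$ and let $N\to\infty$. The derivatives converge, because $\psi$ is differentiable at $b_\pm$ and $\psi_0$ is differentiable at $\pm r$. With (9), this gives

$$\delta x\le\psi_0'(r)-\psi_0'(-r).$$

The field interval $[-r,r]$ has width $\delta P=2r/\Delta=c\Delta\,\delta x$ in pressure. Across it, the liquid's volume falls by at least

$$
\delta P/K+\Delta\,\delta x=(1/K+1/c)\,\delta P=\kappa^*\delta P .
$$

(b) The hypothesis is equivalent to $\chi>1/J$. Hence $b^2/2J-\psi_0(b)$ strictly violates convexity at some three points. Uniformly in $b$,

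$$|\psi-\psi_0|\le J\,\mathbb E|y_0|\le Jx_f+\sqrt{JT_f}.$$

The violation therefore persists in $U$ when $x_f$ and $T_f$ are small. ∎

**Proof of Theorem 6.** Fix $b$ and put $f_i(y)=\langle\sigma_i\rangle_{\mu_b}$. The total covariance is the mean thermal covariance plus $\mathrm{Cov}(f_0,f_j)$. By FKG and (7), the thermal part lies in $[0,C_{0j}]$, and $0\le\partial f_i/\partial y_k\le JC_{ik}/T$.

Set $F_i=(J/T)\sum_kC_{ik}y_k$. Both $f_i$ and $F_i-f_i$ are increasing in $y$. Increasing functions of $y$ are positively correlated, because $y$ is an FKG field plus independent noise. Following Newman [23],

$$
0\le\mathrm{Cov}(f_0,f_j)\le\mathrm{Cov}(F_0,F_j).
$$

By (7) at $T_f$, the sum $\sum_l\mathrm{Cov}(y_0,y_l)$ is at most $T_f\chi(T_f)+T_f/J$ in the limit. Summing over $j$ yields (6) for $\mu_b$.

In the glass, $b$ concentrates at the unique maximizer of (3). Because $\sigma_0+\sigma_j-\sigma_0\sigma_j$ is increasing, FKG and (7) bound the $b$-derivatives of $\langle\sigma_0\rangle$ and $\langle\sigma_0\sigma_j\rangle$ by $2\sum_kC_{0k}/T$, which stays bounded. These expectations therefore have the same limits in the glass as in $\mu_b$ at the maximizer. Fatou's lemma gives (6).

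Finally, $\bar\sigma$ and $\bar y$ converge to constants. By (8), $\theta$ is then a constant plus a fixed linear combination of $\sigma$, $y$ and white noise. Each of these has a bounded structure factor, so $\theta$ does too. ∎

**Table I.** What observations on the glass imply for the liquid in model (1).

| Observation | Implication for the liquid | Theorem |
|---|---|---|
| Structural continuity at formation | None | 2 |
| Volume jump at $T$ | $\kappa_{\max}(T)\ge2/K+3/(4G)$, and this is sharp | 5 |
| Continuity, a jump and a critical point of the glass | Compatible with an analytic liquid | 3 |
| Unbounded small-angle intensity | $T_c\ge\min(T,T_f)$ | 6 |
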